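\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}

\title{The second eigenvalue of regular digraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The second eigenvalue of a random $d$-regular digraph has modulus $\sqrt d+o(1)$, the spectral radius of the directed tree. We prove that no Alon--Boppana theorem based on girth accounts for this. For $d$-regular digraphs of arbitrarily large girth the optimal lower bound is $1$, and the non-trivial eigenvalues outside the unit disc can be prescribed to any accuracy. If isolated short cycles are allowed, as in random digraphs, all non-trivial eigenvalues can vanish. For infinitely many $d$ this happens even for expanders with second singular value at most $4\sqrt d$. The proofs rest on coverings, built from finite fields, which destroy short cycles and create no non-zero eigenvalue.
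\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivation from spectral graph theory}

The Alon--Boppana theorem \cite{Alon} says that the second eigenvalue of a large $d$-regular graph is at least $2\sqrt{d-1}-o(1)$. The constant is the spectral radius of the $d$-regular tree, and the proof only looks at balls of bounded radius. For digraphs, the corresponding object is the tree in which every vertex has $d$ incoming and $d$ outgoing edges. Its spectrum is the disc of radius $\sqrt d$, and this radius is the threshold in the definition of Ramanujan digraphs \cite{Parz}.

Random digraphs follow the tree. Coste \cite{Coste} showed that a random $d$-regular digraph satisfies $|\lambda_2|\le\sqrt d+o(1)$ with high probability. The reverse inequality is recent. It follows from the oriented Kesten--McKay law of He and Huang \cite{HH}. Bordenave and Zhu \cite{BZ} obtained it with a rate, and for a range of irregular degree sequences, from the fluctuations of traces of very high powers. Unlike the Alon--Boppana argument, both proofs use randomness to control quantities that are not local.

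It is natural to ask whether this is necessary. Some hypothesis is certainly needed, since de Bruijn digraphs have $\lambda_2=0$ \cite{DT}. This is the obstruction discussed in \cite{BZ,Parz}. But de Bruijn digraphs are far from the tree: almost all their edges lie on cycles of length four, and most or half of their singular values are zero. In the other direction, there are two deterministic bounds for non-normal matrices. Parzanchevski \cite{Parz} proved the bound $\sqrt d-o(1)$ for almost-normal families of digraphs. McKenzie \cite{McK} proved that local convergence to a Galton--Watson tree, with a moment condition on the degrees, implies the expected bound for the non-backtracking matrix.

This leaves the basic case. Does large girth force $|\lambda_2|\ge\sqrt d-o(1)$? If not, what is the correct constant, and does expansion restore the bound? In this work we answer these questions.

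\subsection*{Setting and motivation from Markov chains}

A digraph $X=(V,E)$ is finite and may have loops and parallel edges. An edge $e$ goes from $e^-$ to $e^+$. The adjacency matrix $A=A_X$ acts by
\[
 (Af)(x)=\sum_{e:\,e^-=x}f(e^+).
\]
We call $X$ \emph{$d$-regular} if all in- and out-degrees equal $d$. In that case we list the eigenvalues, with multiplicity, as $d=\lambda_1\ge|\lambda_2|\ge\dots\ge|\lambda_n|$, and we write $s_2$ for the norm of $A$ on $\one^\perp$.

The matrix $A/d$ is the kernel of the simple random walk. The walk is irreducible and aperiodic exactly when $|\lambda_2|<d$. It is uniformly distributed after finitely many steps exactly when $\lambda_2=0$. A bound $s_2\le(1-c)d$ means that the digraph is an expander.

\emph{Paths} follow the orientation. \emph{Walks}, \emph{cycles}, \emph{balls} and \emph{girth} refer to the underlying undirected multigraph, so large girth means that every ball of a given radius is a piece of the tree. A digraph is \emph{$r$-tangle-free} if every ball of radius $r$ contains at most one cycle. Random regular digraphs have this property with high probability.

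\subsection*{Main results}

Our first theorem says that, outside the unit disc, girth does not restrict the location of the eigenvalues.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\zeta_1,\dots,\zeta_k$ be a possibly empty list of complex numbers with $1<|\zeta_i|<d$, invariant under conjugation. For all $g\ge1$ and $\varepsilon>0$ there is a strongly connected aperiodic $d$-regular digraph of girth larger than $g$ whose eigenvalues are
\[
 d,\qquad \zeta_1',\dots,\zeta_k'\quad\text{with }|\zeta_i'-\zeta_i|\le\varepsilon,
\]
and further eigenvalues of modulus at most $1+\varepsilon$.
\end{theorem}

\begin{remark}[A matching lower bound]\label{rk:lower}
The non-zero numbers among $\lambda_2,\dots,\lambda_n$ are the roots of a monic integer polynomial. Hence every regular digraph satisfies $\lambda_2=0$ or $|\lambda_2|\ge1$. In the first case $\tr A=d$, so there are loops. The radius $1$ in Theorem~\ref{thm:main} is therefore optimal.
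\end{remark}

Taking $k=0$ and $k=1$, we obtain the exact form of the Alon--Boppana bound for digraphs of large girth.

\begin{corollary}\label{cor:limit}
For every $d\ge2$, the set of limits of $|\lambda_2|$ along sequences of $d$-regular digraphs with girth tending to infinity is the interval $[1,d]$.
\end{corollary}

The next theorem shows that expansion does not restore the bound $\sqrt d$.

\begin{theorem}\label{thm:exp}
Let $q\equiv1\pmod4$ be a prime, let $b\ge2$ be a power of two, and put $d=2b(q+1)$. For every $g$, there are arbitrarily large $d$-regular digraphs of each of the following two kinds:
\begin{enumerate}
\item $g$-tangle-free, with $\lambda_2=0$ and $s_2\le 2d/\sqrt{q+1}$;
\item of girth larger than $g$, with $|\lambda_2|\le2q+3$ and $s_2\le 2d/\sqrt{q+1}+2$.
\end{enumerate}
\end{theorem}

For $b=2$, the first part gives $s_2\le4\sqrt d$, whereas every large $d$-regular digraph has $s_2\ge2\sqrt{d-1}-o(1)$. For $q=5$, the second part gives expanders of arbitrarily large degree and girth with $|\lambda_2|\le13$.

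Both theorems come from a way of removing cycles while keeping the non-zero spectrum. Let $X\times\Z$ be the infinite digraph with an edge $(e,h)$ from $(e^-,h)$ to $(e^+,h+1)$ for each $e\in E$ and $h\in\Z$. We call its girth the \emph{balanced girth} of $X$, and denote it by $g_0(X)$. If $g_0(X)>8r+4$, then $X$ is $r$-tangle-free; see Lemma~\ref{lem:tangle}.

\begin{theorem}\label{thm:iso}
Let $B$ be a primitive non-negative integer matrix whose spectral radius is an integer $d\ge2$. Assume that $B$ is nilpotent modulo some prime $p$. For every $g$ there is a $d$-regular digraph $Z$ such that:
\begin{enumerate}
\item $A_Z$ and $B$ have the same non-zero eigenvalues, with multiplicity, and these form at most a fraction $2^{-g}$ of the eigenvalues of $A_Z$;
\item $g_0(Z)>g$;
\item if $\tr B^j=0$ for $1\le j\le g$, then $Z$ has girth larger than $g$.
\end{enumerate}
\end{theorem}

With the $1\times1$ matrix $B=(d)$, we get $r$-tangle-free $d$-regular digraphs with $\lambda_2=0$, for all $d\ge2$ and all $r$.

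To choose $B$ in general we use a theorem of Kim, Ormes and Roush. For a finite list $\Lambda$ of non-zero complex numbers, define $a_j(\Lambda)$ by the identity of formal power series
\[
 \prod_{\lambda\in\Lambda}(1-\lambda z)=\prod_{j\ge1}(1-z^j)^{a_j(\Lambda)},
 \qquad\text{that is,}\qquad
 j\,a_j(\Lambda)=\sum_{i\mid j}\mu(j/i)\sum_{\lambda\in\Lambda}\lambda^i ,
\]
where $\mu$ is the M\"obius function. By \cite{KOR}, $\Lambda$ is the non-zero spectrum of a primitive non-negative integer matrix as soon as three conditions hold: the polynomial on the left has integer coefficients, one entry of $\Lambda$ is positive and strictly larger than the moduli of the others, and $a_j(\Lambda)\ge0$ for all $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main} with Theorem~\ref{thm:iso}]
Decreasing $\varepsilon$, we may assume that $|\zeta_i|>1+\varepsilon$ for all $i$ and that $\theta=\varepsilon+\max\{1,|\zeta_1|,\dots,|\zeta_k|\}<d$. Fix a prime $p$ dividing $d$. The numbers $a_j=a_j(d,\zeta_1,\dots,\zeta_k)$ are real, and $a_j\sim d^j/j$. Choose $j_0\ge g$ such that $a_j\ge0$ for $j>j_0$.

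Set $N_j=0$ for $j\le j_0$. For $j>j_0$, the coefficient of $z^j$ in $\prod_{i\le j}(1-z^i)^{N_i}$ is $-N_j$ plus an integer determined by the earlier exponents. So we can choose integers $N_j\in[a_j,a_j+p)$ recursively, in such a way that all these coefficients are divisible by $p$. Put
\[
 F(z)=\frac1{1-dz}\prod_{j\ge1}(1-z^j)^{N_j}
     =\prod_{i=1}^k(1-\zeta_iz)\prod_{j\ge1}(1-z^j)^{N_j-a_j}.
\]
The first expression shows that $F\in1+pz\Z[[z]]$. In the second, the exponents $N_j-a_j$ are bounded. Hence $F$ is holomorphic in the unit disc, and its only zeros there are the $1/\zeta_i$.

Let $F_M$ be the Taylor polynomial of $F$ of order $M\ge g$, and write
\[
 (1-dz)F_M(z)=\prod_{\lambda\in\Lambda}(1-\lambda z),\qquad 0\notin\Lambda.
\]
By Hurwitz's theorem, for large $M$ the list $\Lambda$ consists of $d$, of points $\zeta_i'$ within $\varepsilon$ of the $\zeta_i$, and of points of modulus at most $1+\varepsilon$. For $j\le M$ we have $a_j(\Lambda)=N_j\ge0$. For $j>M$, the list has at most $j$ entries, and so
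\[
 j\,a_j(\Lambda)\ge d^j-j\theta^j-2jd^{j/2}>0
\]
when $M$ is large. Thus $\Lambda$ is the non-zero spectrum of a primitive non-negative integer matrix $B$. The polynomial $\det(1-zB)$ is congruent to $1$ modulo $p$, and also modulo $z^{g+1}$. Therefore $B$ is nilpotent modulo $p$, and $\tr B^j=0$ for $1\le j\le g$. Theorem~\ref{thm:iso} gives the digraph. It is strongly connected and aperiodic because $|\lambda_2|<d$.
\end{proof}

\subsection*{Proof overview}

The usual way to remove short cycles is to pass to a covering. The new eigenvalues of a covering are hard to control, and at random they reach modulus $\sqrt d$. We need all of them to be zero.

We take a finite field as the fibre, and let an edge $e$ act on it by $y\mapsto\alpha y+\phi(e)$, where $\alpha$ generates the multiplicative group. In the Fourier basis of the fibre, the new part of the adjacency matrix is then a single cyclic shift. Its weights are copies of $A$ with phases on the edges. Such a shift is nilpotent as soon as some consecutive weights have product zero. Requiring this imposes a fixed number of linear conditions on each $\phi(e)$. In a large field, enough freedom remains to unwrap all the shortest cycles of $X\times\Z$. The covering again admits a vanishing product, so the step can be repeated.

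The congruence in Theorem~\ref{thm:iso} supplies the first vanishing product. For Theorem~\ref{thm:exp}, we start from a de Bruijn digraph twisted by a Ramanujan graph. We then choose $\phi$ so that the final digraph is a union of a few bipartite graphs, each isomorphic to a random abelian covering of that Ramanujan graph.

\subsection*{Logarithmic girth and general degrees}

These constructions are wasteful: each unit of girth costs one exponentiation in the size. We do not know whether Theorem~\ref{thm:main} holds with girth of order $\log n$. We can reach this order for periodic digraphs, for which all eigenvalues of modulus $d$ are regarded as trivial \cite{Parz}.

\begin{proposition}\label{prop:log}
For every $d\ge2$ and infinitely many $n$, there is a strongly connected $d$-regular digraph on $n$ vertices, of girth at least $\frac16\log_{2d}n$, with $\det(1-zA)=1-(dz)^{\sqrt n}$.
\end{proposition}

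If one asks only for local convergence, an exceptional set of vertices is allowed and the problem is much easier. We can then treat arbitrary bounded degrees, and in particular the local limit of the directed configuration model studied in \cite{BZ,Coste}.

\begin{proposition}\label{prop:local}
Let $H_j$ be digraphs with in- and out-degrees in $[1,\Delta]$. Assume that, for every $r$, the proportion of vertices of $H_j$ whose $r$-ball is a tree tends to $1$. Then there are strongly connected digraphs $X_j$, with degrees at most $\max\{\Delta,16\}$, such that:
\begin{enumerate}
\item for every $r$, the laws of the $r$-ball around a uniform vertex in $X_j$ and in $H_j$ are at total variation distance $o(1)$;
\item the transition matrix of the simple random walk on $X_j$ has eigenvalues $1,0,\dots,0$.
\end{enumerate}
\end{proposition}

\subsection*{Relations to earlier work and open questions}

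For undirected graphs, Alon and Wei \cite{AW} showed that the limit points of the second eigenvalue fill $[2\sqrt{d-1},d]$. Corollary~\ref{cor:limit} is a directed counterpart in which the spectral radius of the tree plays no role. The empirical eigenvalue distributions in Theorem~\ref{thm:iso} tend to $\delta_0$, so the oriented Kesten--McKay law is not a consequence of large girth either. A related discontinuity, for determinants over the Heisenberg group, was found by Kammeyer \cite{Kam}.

Several of our tools come from symbolic dynamics, for which we refer to \cite{LM}. The theorem of \cite{KOR} settled the integer case of a conjecture of Boyle and Handelman \cite{BH}. It gives no control on cycles that are not directed. Lemma~\ref{lem:regular} is due to Marcus \cite{Marcus}, and we include a proof by the state splitting argument of \cite{ACH}. The congruence in Theorem~\ref{thm:iso} also appears in Trow's restriction on the degrees of constant-to-one endomorphisms \cite{Trow}. The Fourier decomposition of an abelian covering into signed matrices is standard; see \cite{BL}. The property of $\alpha$ that we use is the one behind maximal shift register sequences \cite{Golomb}.

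Besides the question of logarithmic girth, we leave two problems open. Can the congruence be removed from Theorem~\ref{thm:iso}? Can a tangle-free digraph with $\lambda_2=0$ satisfy $s_2\le2\sqrt{d-1}+o(1)$?

\section{Proof of the main results}

\subsection{Balanced girth and tangle-freeness}

A \emph{covering} $Y\to X$ is a surjective morphism of digraphs which is bijective on the outgoing edges, and on the incoming edges, at every vertex. The \emph{winding} of a walk is its number of forward steps minus its number of backward steps. A closed walk of positive length is \emph{reduced} if it does not backtrack, also when read cyclically. Coverings map reduced closed walks to reduced closed walks with the same length and winding. In particular, $g_0(X)$ is the least length of a reduced closed walk of winding zero in $X$.

A reduced closed walk which repeats a vertex splits into two closed walks, each containing a cycle. Hence
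\begin{equation}\label{eq:simple}
 \text{in a graph of girth at least $\ell$, reduced closed walks of length $<2\ell$ are cycles.}
\end{equation}

\begin{lemma}\label{lem:tangle}
If $g_0(X)>4\ell$, then distinct cycles of length at most $\ell$ are vertex-disjoint. If $g_0(X)>8r+4$, then $X$ is $r$-tangle-free.
\end{lemma}
\begin{proof}
Suppose that two closed walks of length at most $\ell$, based at the same vertex, are independent in homology. They do not commute in the fundamental group, which is free. Their commutator has winding zero, so $g_0(X)\le4\ell$. This applies to two distinct cycles with a common vertex. It also applies, with $\ell=2r+1$, to a ball of radius $r$ having two edges outside a breadth-first spanning tree.
\end{proof}

\subsection{Coverings with no new non-zero eigenvalue}

Fix a prime $p$ and put $\omega=e^{2\pi i/p}$. For $\kappa:E\to\F_p$, define
\[
 (A_\kappa f)(x)=\sum_{e:\,e^-=x}\omega^{\kappa(e)}f(e^+).
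\]
In this subsection, $X$ is $d$-regular and comes with a colouring $c:E\to C$ and a linear subspace $\cS\subseteq\F_p^E$. Both are pulled back to every covering of $X$. They are needed only for Theorem~\ref{thm:exp}. For Theorem~\ref{thm:iso}, one may give each edge of the initial digraph its own colour and take $\cS=0$.

\begin{definition}[Killing word]\label{def:kill}
A \emph{killing word} of length $R$ is a sequence $\kappa_0,\dots,\kappa_{R-1}$ of functions $C\to\F_p$, viewed as functions on $E$, such that
\[
 A_{\kappa_{R-1}+\sigma_{R-1}}\cdots A_{\kappa_0+\sigma_0}=0
 \qquad\text{for all }\sigma_0,\dots,\sigma_{R-1}\in\cS.
\]
\end{definition}

For $a\in C$, let $X_a$ be the bipartite graph on $V\times\{-,+\}$ with an edge between $(e^-,-)$ and $(e^+,+)$ for each $e$ of colour $a$. Given a map $\tau$ from $E$ to an $\F_p$-vector space, let $X_a^\tau$ be the abelian covering of $X_a$ in which $(e^-,-,y)$ is joined to $(e^+,+,y+\tau(e))$. We call $\tau$ \emph{admissible} if its composition with every linear form belongs to $\cS$.

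\begin{lemma}[One step]\label{lem:step}
Let $\ell\ge1$. Assume that $X$ has a killing word of length $R$, that $g_0(X)\ge\ell$, and that every $X_a$ has girth larger than $\ell$. Put $\nu=R+2d\ell$, and let $\tau:E\to\F_p^\nu$ be admissible. There is a covering $Y\to X$ of degree $p^\nu$ such that:
\begin{enumerate}
\item $A_Y^{p^\nu+R}$ vanishes on functions with zero sum on every fibre;
\item $Y$ has a killing word of length $p^\nu+2R$;
\item $Y_a$ and $X_a^\tau$ are isomorphic as coverings of $X_a$, for every $a\in C$;
\item $g_0(Y)\ge\ell+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The covering.}
Identify $\F_p^\nu$ with the field $\K$ of order $p^\nu$. Let $\Tr:\K\to\F_p$ be the trace, and let $\alpha$ generate $\K^\times$. Both $\alpha$ and $\alpha^{-1}$ have degree $\nu$ over $\F_p$.

A \emph{port} is a triple $(x,a,\pm)$ with $x\in V$ and $a\in C$. The edge $e$ uses the ports $(e^-,c(e),-)$ and $(e^+,c(e),+)$. We shall choose a value $u(\pi)\in\K$ for each port $\pi$, subject to
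\begin{equation}\label{eq:constraints}
 \Tr\bigl(\alpha^ju(x,a,-)\bigr)=\kappa_j(a),\qquad
 \Tr\bigl(\alpha^ju(x,a,+)\bigr)=0,\qquad 0\le j<R.
\end{equation}
The trace form is non-degenerate and $1,\alpha,\dots,\alpha^{R-1}$ are independent. Thus each port has $p^{2d\ell}>(2d)^\ell$ allowed values. Put
\[
 \phi(e)=u(e^-,c(e),-)+u(e^+,c(e),+)+\tau(e).
\]
Let $Y$ have vertex set $V\times\K$, with an edge from $(e^-,y)$ to $(e^+,\alpha y+\phi(e))$ for each $e\in E$ and $y\in\K$. This is a covering of $X$. We first prove (1)--(3) for every allowed choice of $u$.

\medskip\noindent\emph{The spectrum and the killing word.}
For $\xi\in\K$, set $\chi_\xi(y)=\omega^{\Tr(\xi y)}$. If $\eta:E\to\F_p$ is pulled back to $Y$, then
\begin{equation}\label{eq:fourier}
 (A_Y)_\eta(f\otimes\chi_\xi)=\bigl(A_{\eta+\Tr(\xi\phi)}f\bigr)\otimes\chi_{\alpha\xi}.
\end{equation}
Let $\cH_0$ be the space of functions constant on fibres, and $\cH_1$ the space of functions with zero sum on fibres. They correspond to $\xi=0$ and $\xi\ne0$, and both are invariant under the operators \eqref{eq:fourier}.

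Apply $p^\nu+R$ operators $(A_Y)_\sigma$, with arbitrary $\sigma\in\cS$ at each step, to $f\otimes\chi_\xi$ with $\xi\ne0$. The index of the character reaches $1$ in fewer than $p^\nu$ steps, and then runs through $1,\alpha,\dots,\alpha^{R-1}$. By \eqref{eq:constraints} and admissibility,
\[
 \Tr(\alpha^j\phi)\in\kappa_j+\cS,\qquad 0\le j<R.
\]
The result is therefore zero, by Definition~\ref{def:kill}. Taking every $\sigma$ equal to zero proves (1).

For (2), take the word $\kappa_0,\dots,\kappa_{R-1}$ followed by $p^\nu+R$ zeros. Whatever elements of $\cS$ are added, its first part annihilates $\cH_0$ and preserves $\cH_1$, and its second part annihilates $\cH_1$.

\medskip\noindent\emph{The colour classes.}
In $Y_a$, relabel the fibre over $(x,-)$ by $y\mapsto\alpha y+u(x,a,-)$, and the fibre over $(x,+)$ by $y\mapsto y-u(x,a,+)$. An edge $e$ then acts by $y\mapsto y+\tau(e)$. This proves (3).

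\medskip\noindent\emph{The balanced girth.}
Let $\gamma$ be a cycle of length $\ell$ in $X\times\Z$. Write $(e_i,h_i)$ for its edges, and $\epsilon_i=\pm1$ for the directions in which they are traversed. Along a lift of $(e,h)$ to $Y\times\Z$, the function $(x,y,h)\mapsto\alpha^{1-h}y$ increases by $\alpha^{-h}\phi(e)$. So $\gamma$ has a closed lift only if
\[
 \Phi(\gamma)=\sum_{i=1}^\ell\epsilon_i\alpha^{-h_i}\phi(e_i)
\]
vanishes. This is an affine function of the variables $u(\pi)$. The coefficient of $u(\pi)$ is $Q_\pi(\alpha^{-1})$, where
\[
 Q_\pi(t)=\sum_{i:\ e_i\text{ uses }\pi}\epsilon_it^{h_i}\in\F_p[t,t^{-1}].
\]

We claim that some coefficient is non-zero. Suppose that, at every vertex of $\gamma$, the two incident edges use the same port. Then $\gamma$ has a single colour and its edges alternate in direction. It is thus a cycle of length $\ell$ in some $X_a$, which is excluded. Hence there is a vertex $(x,h)$ of $\gamma$ at which some port $\pi=(x,a,\pm)$ is used exactly once. Since $\gamma$ visits $(x,h)$ only once, $Q_\pi$ has a coefficient $\pm1$. The $h_i$ lie in an interval of length less than $\nu$, so $Q_\pi(\alpha^{-1})\ne0$, as claimed.

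Now order the ports, and assign each $\gamma$ to the last port with a non-zero coefficient in $\Phi(\gamma)$. Choose the values $u(\pi)$ in this order. Each cycle assigned to $\pi=(x,a,\pm)$ forbids one value of $u(\pi)$, and its translates in the $\Z$-direction forbid the same value. Such a cycle has a translate through $(x,0)$, so at most $(2d)^\ell$ values are forbidden. We can therefore ensure that $\Phi(\gamma)\ne0$ for every $\gamma$.

By \eqref{eq:simple}, a cycle of length at most $\ell$ in $Y\times\Z$ would project to a cycle of length $\ell$ in $X\times\Z$. No such cycle has a closed lift. This proves (4).
\end{proof}

\begin{lemma}[Iteration]\label{lem:tower}
Given $p,d,R,g$, there are integers $m\ge g$ and $t_0$ with the following property. Assume that $X$ has a killing word of length $R$ and that every $X_a$ has girth larger than $g$. For every admissible $\tau:E\to\F_p^m$, there is a covering $Z\to X$, $x\mapsto\bar x$, of degree $p^m$, such that $g_0(Z)>g$, each $Z_a$ is isomorphic to $X_a^\tau$, and
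\begin{equation}\label{eq:powers}
 A_Z^t(x,y)=p^{-m}A_X^t(\bar x,\bar y)\qquad\text{for all }t\ge t_0.
\end{equation}
In particular, $Z$ and $X$ have the same non-zero eigenvalues.
\end{lemma}
\begin{proof}
Put $R_1=R$, $\nu_\ell=R_\ell+2d\ell$ and $R_{\ell+1}=p^{\nu_\ell}+2R_\ell$. Let $m=\nu_1+\dots+\nu_g$ and $t_0=R_{g+1}$. Split $\tau=(\tau_1,\dots,\tau_g)$ accordingly. Apply Lemma~\ref{lem:step} successively for $\ell=1,\dots,g$, using the pullback of $\tau_\ell$ at step $\ell$. The hypothesis on the colour classes persists, because coverings do not decrease girth.

The isomorphisms of the colour classes commute with the projections to $X_a$, so they compose. The functions on $Z$ with zero sum on the fibres over $X$ form the direct sum of the pullbacks of the $g$ spaces $\cH_1$. Hence $A_Z^{t_0}$ annihilates them. On functions constant on the fibres, $A_Z$ acts as $A_X$. This gives \eqref{eq:powers}.
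\end{proof}

\subsection{State splitting}

\begin{lemma}[Marcus \cite{Marcus}]\label{lem:regular}
An irreducible non-negative integer matrix with integer spectral radius $d\ge2$ has the same non-zero eigenvalues as some $d$-regular digraph.
\end{lemma}
\begin{proof}
View the matrix as a strongly connected digraph, and let $w$ be a positive integer vector with $Aw=dw$. If $w$ is not constant, some vertex $v$ of maximal weight has an edge $e_0$ to a vertex of smaller weight. Since $\sum_{e^-=v}w(e^+)=dw(v)$, there are at least $d$ edges leaving $v$. Choose $d$ of them, including $e_0$. By the pigeonhole principle, they contain a non-empty subset $E_1$ for which $\sum_{e\in E_1}w(e^+)$ is a multiple of $d$. This sum is less than $dw(v)$. Let $E_2$ be the set of the other edges leaving $v$.

Replace $v$ by two copies $v_1,v_2$. The edges in $E_i$ now leave $v_i$, and every edge into $v$ is replaced by one edge into each copy. Let $U(x,x')$ indicate that the new vertex $x'$ is $x$ or a copy of $x$. Let $W(x',y)$ count the old edges that are assigned to $x'$ and end at $y$. The old and new adjacency matrices are $UW$ and $WU$, so they have the same non-zero eigenvalues. The new digraph is strongly connected. It has the positive integer eigenvector $Ww/d$, whose entries have the same sum as those of $w$.

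The number of vertices cannot exceed this sum. After finitely many splittings the eigenvector is therefore constant, which means that all out-degrees equal $d$. A splitting gives each copy of $v$ the in-degree of $v$, and changes no other in-degree. We may thus repeat the procedure on the reversed digraph, and obtain a $d$-regular digraph.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}

By Lemma~\ref{lem:regular}, we may replace $B$ by the adjacency matrix of a $d$-regular digraph $G$. The congruence and the trace condition are unaffected, since they depend only on $\det(1-zB)$. Choose $s>2g$ with $B^s\equiv0\pmod p$.

Let $X$ be the digraph whose vertices are the paths of length $s$ in $G$, with an edge from $(e_1,\dots,e_s)$ to $(e_2,\dots,e_{s+1})$ for each path of length $s+1$. It is $d$-regular. Its closed paths of any given length are in bijection with those of $G$, so it has the same non-zero eigenvalues.

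Give each edge of $X$ its own colour, and take $\cS=0$. Between any two vertices of $G$, the number of paths of length $s$ is divisible by $p$. So there is a function $h:V(X)\to\F_p$ which takes all values equally often on each such set of paths. Put $\kappa(e)=h(e^+)$.

A path of length $2s$ in $X$ from $\gamma_1$ to $\gamma_3$ is a concatenation $\gamma_1\gamma_2\gamma_3$ of three paths of length $s$ in $G$. After $s$ steps it is at the vertex $\gamma_2$. Therefore
\[
 \bigl(A^{s-1}A_\kappa A^s\bigr)(\gamma_1,\gamma_3)=\sum_{\gamma_2}\omega^{h(\gamma_2)}=0,
\]
and $X$ has a killing word. Lemma~\ref{lem:tower} with $\tau=0$ gives a covering $Z$ satisfying (1) and (2).

For (3), suppose that $Z$ has a cycle of length at most $g$. By (2), its winding $j$ is non-zero. Project it to a closed walk in $X$, based at $(e_1,\dots,e_s)$. Each step shifts the entries of this list by one place. Since $s>2g$, the entry in position $g+1$ is never dropped, and it ends in position $g+1-j$. Thus $e_{g+1}=e_{g+1-j}$. It follows that $G$ has a closed path of length $|j|\le g$, so $\tr B^{|j|}>0$. This proves (3).\qed

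\subsection{Nilpotent expanders}\label{sec:exp}

We now take $p=2$, and $q,b,d$ as in Theorem~\ref{thm:exp}. Let $\Omega_N=(\Z/b)^N$. A permutation of $\Omega_N$ is a \emph{tree automorphism} if it preserves the first position at which two words differ.

\begin{lemma}\label{lem:LPS}
There are $c_0>0$ and infinitely many $N$ for which $\Omega_N$ has tree automorphisms $T_0,\dots,T_q$ with the following property. The bipartite graph $H$ joining $(x,-)$ to $(T_ix,+)$, $0\le i\le q$, has girth at least $c_0N$, and its biadjacency matrix has norm at most $2\sqrt q$ on $\one^\perp$.
\end{lemma}
\begin{proof}
We use the graphs of Lubotzky, Phillips and Sarnak \cite{LPS}; see \cite[Chapter 7]{Lub} for general levels. There are $q+1$ integer quaternions $\gamma_0,\dots,\gamma_q$ of norm $q$ with odd positive real part and even imaginary coordinates. Modulo scalars they generate a free group $\Gamma$, whose Cayley graph is the $(q+1)$-regular tree $\mathcal T$. Let $\Gamma_k$ be the normal subgroup of elements congruent to a scalar modulo $2^k$. Then $\Gamma_k\backslash\mathcal T$ is Ramanujan: its eigenvalues other than $\pm(q+1)$ have modulus at most $2\sqrt q$.

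The generators are congruent to $1$ modulo $2$, so $\Gamma/\Gamma_k$ is a $2$-group, of order at most $2^{4k}$. A non-trivial element of $\Gamma_k$ of length $\ell$ has a non-zero imaginary coordinate divisible by $2^k$, and hence $q^\ell\ge4^k$.

Let $\Gamma^+$ be the subgroup of words of even length, and put $\Gamma_k^+=\Gamma^+\cap\Gamma_k$. The graph $\Gamma_k^+\backslash\mathcal T$ is either $\Gamma_k\backslash\mathcal T$ or its bipartite double cover. It is thus connected, bipartite and Ramanujan. In a finite $2$-group, any two nested subgroups are joined by a chain with steps of index two. Working in $\Gamma^+/\Gamma_{k'}^+$ for a large $k'$, we find subgroups
\[
 \Gamma^+=\Delta_0\supset\Delta_1\supset\dots\supset\Delta_N\supseteq\Gamma_{k'}^+,
 \qquad[\Delta_{j-1}:\Delta_j]=b,
\]
such that $\Delta_N$ is a subgroup of $\Gamma_k^+$ of index at most $b$.

Label $\Delta_N\backslash\Gamma^+$ by $\Omega_N$, so that the first $j$ letters encode the coset of $\Delta_j$. Right multiplication by $\gamma_i\gamma_0^{-1}$ is then a tree automorphism $T_i$. The graph $H$ is isomorphic to $\Delta_N\backslash\mathcal T$. It is a quotient of $\Gamma_{k'}^+\backslash\mathcal T$, which gives the norm bound. Its girth is at least $k\log_q4$, while $b^N\le b\,2^{4k}$. Let $k\to\infty$ to conclude.
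\end{proof}

We also use a theorem of Mohanty, O'Donnell and Paredes \cite[Theorem 1.2]{MOP}. It concerns $(q+1)$-regular graphs on $n$ vertices in which every ball of some radius $r\gg(\log\log n)^2$ contains at most one cycle. For such graphs, a uniformly random signing of the edges has norm at most $2\sqrt q+o(1)$ with probability tending to one.

\begin{proof}[Proof of Theorem~\ref{thm:exp}(1)]
By Lemma~\ref{lem:tangle}, it is enough to obtain $g_0>g$ for arbitrary $g$. For $\beta\in\Z/b$, consider the permutation
\[
 S_\beta(x_1,\dots,x_N)=(x_2,\dots,x_N,x_1+\beta).
\]
Let $X$ have vertex set $\Omega_N$, and an edge $(x,i,\beta,\varsigma)$ from $x$ to $S_\beta T_ix$ for all $0\le i\le q$, $\beta\in\Z/b$ and $\varsigma\in\F_2$. It is $d$-regular, and $A_X=2TS$, where
\[
 (Tf)(x)=\sum_if(T_ix),\qquad (Sf)(x)=\sum_\beta f(S_\beta x).
\]
Let $K_j$ be the space of functions with zero sum on every set obtained by fixing the first $j$ letters. Then $TK_j\subseteq K_j$. The sum of $Sf$ over the words beginning with $x_1\cdots x_{j+1}$ is the sum of $f$ over the words beginning with $x_2\cdots x_{j+1}$. Hence $SK_j\subseteq K_{j+1}$ for $j<N$. Since $K_0=\one^\perp$ and $K_N=0$, we get
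\begin{equation}\label{eq:nilp}
 A_X^N=0\quad\text{on }\one^\perp.
\end{equation}

Give the edge $(x,i,\beta,\varsigma)$ the colour $(\beta,\varsigma)$. Each of the $2b$ colour classes is a copy of $H$. Let $\cS$ consist of the functions which do not depend on $\varsigma$. The single function $\kappa_0(\beta,\varsigma)=\varsigma$ is a killing word, because parallel edges then cancel in pairs. The integers $m$ and $t_0$ of Lemma~\ref{lem:tower} are therefore independent of $N$.

Choose $\tau(x,i)\in\F_2^m$ independently and uniformly. This defines an admissible map on the edges of $X$. In the Fourier basis of $\F_2^m$, the biadjacency matrix of $H^\tau$ is the direct sum of that of $H$ and of $2^m-1$ signed copies. Each of these signings is uniformly distributed. By \cite{MOP} and a union bound, for large $N$ there is a $\tau$ for which this matrix has norm at most $2\sqrt{q+1}$ on $\one^\perp$.

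Let $Z$ be the covering given by Lemma~\ref{lem:tower}. Then $g_0(Z)>g$, and $\lambda_2=0$ by \eqref{eq:nilp}. The matrix $A_Z$ is the sum of the biadjacency matrices of the $2b$ graphs $Z_a\cong H^\tau$. Hence
\[
 s_2\le4b\sqrt{q+1}=\frac{2d}{\sqrt{q+1}}.\qedhere
\]
\end{proof}

\subsection{Removing the last short cycles}

Let $Z$ be the digraph of Section~\ref{sec:exp}, constructed so that $g_0(Z)>4g$. Write $A=A_Z$, $n=2^mb^N$ and $D=2(q+1)$. We keep $g$ fixed and let $N\to\infty$.

\begin{lemma}\label{lem:count}
There is a constant $C_0$, independent of $N$, such that $Z$ has at most $C_0$ cycles of length at most $g$, and
\begin{equation}\label{eq:green}
 \bigl|A^t(x,y)-d^t/n\bigr|\le C_0D^t\qquad\text{for all $x,y$ and $t\ge0$}.
\end{equation}
\end{lemma}
\begin{proof}
We use the following observation twice. If two words first differ in position $j\ge2$, their images under $S_\beta$ and $S_{\beta'}$ first differ in position $j-1$.

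A cycle of $Z$ of length at most $g$ projects to a closed walk in $X$ of non-zero winding. Define the \emph{type} of this walk to be its sequence of directions and labels $(i,\beta,\varsigma)$, together with the first letters of the words it visits. The number of types is bounded. Two distinct walks of the same type are at different words at all times, and the first difference is never in position $1$. It therefore moves one place to the left at each forward step, and one place to the right at each backward step. This is impossible if both walks are closed with non-zero winding. So there is at most one closed walk of each type, and it has $2^m$ lifts. This proves the first claim.

By \eqref{eq:powers}, it is enough to prove \eqref{eq:green} for $X$, with $b^N$ in place of $n$. For $t\ge N$ the left side vanishes, by \eqref{eq:nilp}. Let $t<N$, and consider two distinct paths of length $t$ from $x$ with the same labels $(i,\varsigma)$. At the first step where their labels $\beta$ differ, they reach words which differ in position $N$. Fewer than $N$ steps remain, so they end at different vertices. Thus $A_X^t(x,y)\le D^t$. Also $d^t/b^N\le D^t$, and the bound follows.
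\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(2)]
\emph{The switchings.}
The cycles of $Z$ of length at most $g$ are vertex-disjoint, by Lemma~\ref{lem:tangle}. Passing to a subsequence, we may assume that their number $k$ does not depend on $N$. Choose one edge from each, and call these edges $e_1,\dots,e_k$.

Choose further edges $e_{k+1},\dots,e_{2k}$ whose distances from one another, and from $e_1,\dots,e_k$, tend to infinity. We also require that the length of the shortest closed path through each of them tends to infinity. This is possible because the degree is fixed and $\tr A^t=d^t$ for all $t\ge1$.

Write $u_i=e_i^-$ and $v_i=e_i^+$. For $i\le k$, replace $e_i$ and $e_{k+i}$ by edges $u_i\to v_{k+i}$ and $u_{k+i}\to v_i$. The new digraph $Z'$ is $d$-regular. Its adjacency matrix is
\[
 A'=A-U(I-\Pi)W^\top,
\]
where $U$ and $W$ have columns $\delta_{u_i}$ and $\delta_{v_i}$, and $\Pi$ exchanges $i$ and $k+i$. The columns of $U$ are orthonormal, and so are those of $W$. Hence $s_2$ increases by at most $2$.

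\medskip\noindent\emph{The girth.}
Let $N$ be large. A cycle of $Z'$ of length at most $g$ must use a new edge, so it visits an endpoint of some $e_{k+i}$. Only one new edge is incident to this vertex. Follow the cycle from there along old edges, until the next new edge is met. By our choice of distances, we arrive at the other endpoint of $e_{k+i}$. Thus $e_{k+i}$ lies on a cycle of $Z$ of length at most $g$. That cycle contains one of $e_1,\dots,e_k$, a contradiction.

\medskip\noindent\emph{The eigenvalues.}
Define the $2k\times2k$ matrix
\[
 G_{ij}(z)=\sum_{t\ge0}\bigl(A^t(v_i,u_j)-d^t/n\bigr)z^t.
\]
Its entries are polynomials, because $\lambda_2(A)=0$. Since $I-\Pi$ annihilates constant vectors, the matrix determinant lemma gives
\begin{equation}\label{eq:ratio}
 \det(1-zA')=(1-dz)\det\bigl(I+z(I-\Pi)G(z)\bigr).
\end{equation}
For $i,j\le k$, let $F_{ij}(z)$ be the generating series of the paths from $v_i$ to $u_j$ in $Z$ which avoid $e_1,\dots,e_k$. Pass to a subsequence along which every coefficient of $F$ and of $G$ converges.

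By \eqref{eq:green}, $G$ converges locally uniformly in the disc $|z|<1/D$. By the choice of $e_{k+1},\dots,e_{2k}$, the limit vanishes outside its upper left $k\times k$ block $G_\infty$. The last determinant in \eqref{eq:ratio} therefore tends to $\det(I+zG_\infty)$.

The coefficients of the limit $F_\infty$ lie between zero and those of $G_\infty$, so $F_\infty$ is holomorphic in the same disc. Decomposing a path at its first passage through one of $e_1,\dots,e_k$ gives $G_\infty=F_\infty+zF_\infty G_\infty$. Equivalently,
\[
 (I-zF_\infty)(I+zG_\infty)=I.
\]
So the limiting determinant has no zero in $|z|<1/D$. For large $N$ in the subsequence, the last determinant in \eqref{eq:ratio} has no zero in $|z|\le1/(D+1)$. Hence $|\lambda_2(A')|\le D+1=2q+3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:log}}

Fix a prime $p$ dividing $d$. A \emph{ring} of length $L$ and width $w$ is a $d$-regular digraph on $\{1,\dots,w\}\times\Z/L$ whose edges increase the second coordinate by one. For $\kappa:E\to\F_p$, let $M_\kappa$ be the block of $A_\kappa^L$ on layer $0$. Call the ring \emph{good} if $M_0$ has rank one and $M_\kappa=0$ for some $\kappa$. A good ring satisfies
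\[
 \det(1-zA)=\det(1-z^LM_0)=1-(dz)^L.
\]
In particular $d$ is a simple eigenvalue, so the ring is strongly connected. One vertex with $d$ loops is a good ring.

Let $X$ be a good ring of girth at least $g$, with $M_\kappa=0$. Let $m$ be minimal with $p^{m-1}>(2d)^{2g}$. Cut $X$ open at layer $0$, and concatenate $p^m$ copies cyclically to get a covering $X'$. Index the copies by $\xi\in\F_p^m$. We choose $\phi:E(X')\to\F_p^m$ such that
\[
 \xi\cdot\phi(e)=\kappa(e)\qquad\text{for every edge $e$ of copy $\xi\ne0$}.
\]
Each edge has at least $p^{m-1}$ allowed values, and lies on at most $(2d)^{2g}$ cycles of length less than $2g$. Choosing the values one at a time, we can make the signed sum of $\phi$ non-zero around every such cycle. Let $Y$ be the covering of $X'$ in which $e$ acts on the fibre $\F_p^m$ by adding $\phi(e)$. By \eqref{eq:simple}, it has girth at least $2g$.

In the Fourier basis, the matrix $M_0$ of $Y$ is the direct sum of the matrices $M_{\xi\cdot\phi}$ of $X'$. Each is a product of one factor per copy. For $\xi\ne0$ the factor from copy $\xi$ is zero, and for $\xi=0$ the product has rank one. Adding the phases $\kappa$ on copy $0$ makes this last block vanish too, and leaves the other zero factors in place. So $Y$ is good.

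This step multiplies both length and width by $p^m\le(2d)^{2g+2}$. Apply it for $g=1,2,4,\dots,2^{k-1}$. We obtain a good ring of girth at least $2^k$, with
\[
 L=w\le(2d)^{2^{k+1}+2k}\le(2d)^{3\cdot2^k}.
\]
Since $n=L^2$, the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:local}}

Let $H=H_j$ have $w$ vertices. The hypothesis forces $w\to\infty$. Choose $\ell$ with $16^{\ell-1}<w\le16^\ell$. Start from the de Bruijn digraph on binary words of length $4\ell+1$, whose transition matrix satisfies $\det(1-zP)=1-z$. Let $v=0\cdots01$. The walk from $v$ does not return to $v$ during its first $4\ell$ steps. It is then uniform on the $16^\ell$ words beginning with $1$.

Delete the edges leaving $v$, and attach the following four pieces in series:
\begin{itemize}
\item a tree directed away from $v$, with out-degrees at most $16$ and with $w$ leaves, all at depth $\ell$;
\item the part of $H\times\Z$ between heights $0$ and $\ell$;
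\item the reverse of the first tree, ending at a new vertex;
\item the complete $16$-ary tree of depth $\ell$, whose leaves are the words beginning with $1$.
\end{itemize}
Call the result $X_j$. Every new vertex lies on a path from $v$ to these leaves. Every word has a predecessor beginning with $1$, and every word leads to $v$. So $X_j$ is strongly connected.

By the Schur complement formula, $\det(1-zP)=(1-f(z))\det(1-zP')$. Here $f$ is the generating function of the first return time to $v$, and $P'$ is $P$ with the row and column of $v$ removed. The modification preserves $f$, since the walk from $v$ still reaches the uniform law on the same words after $4\ell$ steps, without returning. It preserves $\det(1-zP')$, since every closed path through a new vertex visits $v$. This proves (2).

The second piece has $(\ell+1)w$ vertices, and the rest of $X_j$ has $O(w)$. If the $r$-ball of $x$ in $H$ is a tree, it is isomorphic to the $r$-ball of $(x,h)$ in $X_j$ for $r<h<\ell-r$. Since $\ell\to\infty$, this proves (1).\qed

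\subsection*{AI statement}
This manuscript, including its proofs, was produced by a large language model.

\end{document}
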